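\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\Sat}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A short proof of Weyl's law for spherical cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lindenstrauss and Venkatesh proved that the cusp forms on a congruence
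quotient of the symmetric space of a split adjoint semisimple $\Q$-group obey
Weyl's law. We give a simpler proof. Its main step is that a radial function of
small support, centred at a generic point, is close in $L^2$ to a cuspidal
function. Applied to the heat kernel, this gives a Weyl law at almost every
point, and the theorem follows by dominated convergence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Weyl's law counts the Laplace eigenvalues of a compact Riemannian manifold $M$
of dimension $d$. Up to $T$ there are asymptotically $c(M)T^{d/2}$ of them,
where
\[
c(M)=c_d\vol(M),\qquad
c_d=\frac{\vol\{\xi\in\R^d:|\xi|\le1\}}{(2\pi)^d}=\frac1{(4\pi)^{d/2}(d/2)!}.
\]
Finite volume is not expected to be enough for this: by the work of Phillips and
Sarnak \cite{PS}, a generic hyperbolic surface with cusps should have very few
eigenvalues. Congruence quotients behave differently. Selberg \cite{Sel} used
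his trace formula to obtain the law for cusp forms on congruence quotients of
the hyperbolic plane, and Sarnak \cite{Sar} conjectured it for all semisimple
groups. Donnelly \cite{Don} proved the upper bound, Miller \cite{Mil} settled
the case of $\SL(3,\Z)$, and M\"uller \cite{Mu1} that of $\SL(n)$.
Lindenstrauss and Venkatesh then proved the following.

\begin{thm}[\cite{LV}]\label{thm:main}
Suppose that $\G$ is a split adjoint semisimple $\Q$-group, that $K_\infty$ is
a maximal compact subgroup of $G_\infty=\G(\R)$, and that
$\Gamma\subset\G(\Q)$ is a congruence subgroup. Give $X=G_\infty/K_\infty$ the
metric defined by the Killing form, and put $M=\Gamma\backslash X$, $d=\dim X$.
Then the number $N(T)$ of cuspidal Laplace eigenvalues $\le T$ on $M$, counted
with multiplicity, satisfies
\[
N(T)\sim c(M)\,T^{d/2}\qquad(T\to\infty).
\]
\end{thm}

The purpose of this paper is to give a simpler proof. The group $\Gamma$ may
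have torsion. Let $(\varphi_j)$ be an orthonormal basis of cusp forms on $M$,
with eigenvalues $\lambda_j$, and put
\[
e_T(x)=\sum_{\lambda_j\le T}|\varphi_j(x)|^2,\qquad\text{so that}\qquad
N(T)=\int_M e_T .
\]
Call $x\in X$ \emph{generic} if no nontrivial element of $\G(\Q)$ fixes it.
Almost every point is generic. We prove the law one point at a time.

\begin{thm}\label{thm:local}
For every generic $x$ we have $e_T(x)\sim c_d\,T^{d/2}$ as $T\to\infty$.
\end{thm}

The reason is that \emph{any} radial function supported in a small ball about
$x$ is nearly cuspidal (Lemma~\ref{lem:main}). For small time the heat kernel
is essentially such a function, so Theorem~\ref{thm:local} follows from
Karamata's Tauberian theorem. Fatou's lemma then gives the lower bound in
Theorem~\ref{thm:main}, and a reader who is willing to quote Donnelly's upper
bound, as is done in \cite{LV}, can stop at that point. We do not quote it. In
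\S\ref{sec:global} we find an integrable majorant for $T^{-d/2}e_T$, which
gives both bounds at once.

The arithmetic idea in the proof belongs to Lindenstrauss and Venkatesh. They
saw that, by coupling the real place with a finite place, one can write down
spherical kernels that are cuspidal. Proposition~\ref{prop:cusp} below is a
form of their criterion \cite[Proposition~3]{LV}, and we prove it in full. What
changes is the analysis. In \cite{LV} the cuspidal kernels are expanded in the
joint automorphic spectrum. That route uses the asymptotics of the real
Plancherel measure, specially built test functions that are controlled on the
nontempered spectrum, an equidistribution lemma for trigonometric sums, and the
decay of spherical functions proved by Duistermaat, Kolk and Varadarajan
\cite{DKV}. It ends with Donnelly's theorem and with a comparison to a compact
quotient, which identifies the constant. None of this is needed here. We
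estimate a single $L^2$-norm by unfolding it. The identity term is small by
orthogonality of characters on a torus, and the other terms are small by
Bessel's inequality.

Several other ideas are borrowed. Working with the kernel on part of $M$,
instead of with its trace, goes back in this problem to Miller \cite{Mil}. The
heat kernel and Karamata's theorem are the classical route to Weyl's law, and
are applied to cusp forms in \cite{Mu1,LM}. Our use of Bessel's inequality
adapts the familiar observation that a radial function cannot concentrate at a
point other than the origin; see for instance \cite{Lio}. The majorant comes
from the argument of Gelfand and Piatetski-Shapiro for the decay of cusp forms,
made uniform in the eigenvalue; Brumley and Marshall \cite[\S6]{BM} bound the
number of cusp forms in a related way.

Later work has strengthened Theorem~\ref{thm:main} by heavier methods. Finis
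and Lapid \cite{FL} combine many Hecke operators with Arthur's trace formula,
and obtain a power saving for simply connected simple Chevalley groups. Maiti
\cite{Mai} carries the method of \cite{LV} over to other $K_\infty$-types, and
M\"uller \cite{Mu2} treats these for a class of groups that includes the
quasi-split classical ones. Our argument is qualitative, and we claim no error
term.

Section~\ref{sec:example} illustrates the construction for the modular group,
and \S\ref{sec:prelim} states the classical results that we quote. The proof
occupies \S\S\ref{sec:cusp}--\ref{sec:global}.

\section{The construction for
\texorpdfstring{$\PGL(2,\Z)\backslash\mathbb H$}{PGL(2,Z)}}\label{sec:example}

This section is motivation only, and nothing later depends on it.

Fix a prime $p$. Write eigenvalues of the usual hyperbolic Laplacian as
$\frac14+s^2$, put $\zeta=p^{is}$, and write eigenvalues of the normalized
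Hecke operator $T_p$ as $\xi+\xi^{-1}$. Eisenstein series and constants satisfy
$\xi=\zeta^{\pm1}$. Hence the operator with symbol
$\xi+\xi^{-1}-\zeta-\zeta^{-1}$, which is $T_p$ minus a wave propagator, has
cuspidal image \cite[\S2]{LV}. We would like a multiple of this symbol that is
close to $1$. Put
\begin{equation}\label{eq:sigma}
\sigma_m(z)=\frac{z+z^2+\dots+z^m}{m},
\end{equation}
and consider
\[
Q=\prod_{\pm,\pm}\bigl(1-\sigma_m(\zeta^{\pm1}\xi^{\pm1})\bigr).
\]
For $m=1$ this is the square of the symbol above, and for every $m$ it is
divisible by that square, because $\sigma_m(1)=1$. On the other hand,
$|\sigma_m|^2$ has mean $1/m$ on the unit circle. So for each real $s$ the
function $1-Q$ has mean square $O(1/m)$ on $|\xi|=1$.

Now regard a radial function $u$ on $\mathbb H$ as living on one sheet of the
product of $\mathbb H$ with the $(p+1)$-regular tree. By the Plancherel theorem,
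applying $Q$ changes $u$ by a function $v$ with $\|v\|^2\ll\|u\|^2/m$. We
must then see that $v$ stays small when it is summed over $\PGL(2,\Z[1/p])$.
The inner product of $v$ with one of its translates is a radial function of the
translation. When $u$ has very small support, Bessel's inequality prevents this
function from being large on a whole circle, and so distinct translates of $v$
are almost orthogonal.

\section{Notation, the Satake transform, and the heat kernel}\label{sec:prelim}

\subsection{Groups}
Take the Chevalley model of $\G$ over $\Z$, with split maximal torus $\Ab$ and
Borel subgroup $\Pb_0=\Ab\Ub_0$. Let $\alpha_1,\dots,\alpha_r$ be the simple
roots. As $\G$ is adjoint, they have a dual basis of cocharacters
$\varpi_1,\dots,\varpi_r$. The standard maximal parabolic subgroups are
$\Pb_i=\Lb_i\Ub_i$, where $\Lb_i$ is the centralizer of $\varpi_i$ and the roots
of $\Ub_i$ are the positive roots that involve $\alpha_i$. After a conjugation
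we may assume that the Cartan involution of $K_\infty$ inverts $\Ab(\R)$.

Let $o\in X$ be the base point, and let $B(x,R)$ denote a ball in $X$. The
group $G_\infty$ is adjoint and has no compact factor, so it acts faithfully on
$X$. The nongeneric points therefore lie in countably many proper
submanifolds. Since $X$ has no Euclidean factor, every $K_\infty$-orbit in $X$
other than $\{o\}$ is infinite.

A congruence subgroup contains, with finite index, some
$\Gamma(q)=\ker(\G(\Z)\to\G(\Z/q))$. A function on $M$ is \emph{cuspidal} if it
has mean zero along the orbits of $\Ub(\R)$, taken modulo $\Gamma\cap\Ub(\R)$,
whenever $\Ub$ is the unipotent radical of a proper parabolic $\Q$-subgroup. It
is enough to test maximal parabolics, and the condition is unchanged on passing
to a subgroup of finite index. Let $\Pi$ be the orthogonal projection of
$L^2(M)$ onto the cuspidal functions. By the theorem of Gelfand and
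Piatetski-Shapiro \cite[Ch.~I]{HC}, its range has an orthonormal basis
$(\varphi_j)$ of bounded eigenfunctions of the Laplacian $\Delta\ge0$, and
$N(T)$ is finite.

We use two facts from reduction theory. First,
$\G(\Q)=\G(\Z)\Pb_0(\Q)$ \cite[\S8]{St}, so each maximal parabolic
$\Q$-subgroup is $\G(\Z)$-conjugate to some $\Pb_i$. Second, and as a
consequence, the $\G(\Z)$-translates of one Siegel set
\begin{equation}\label{eq:siegel}
\{nao:\ n\in C,\ a\in\Ab(\R)^\circ,\ \alpha_i(a)\ge c\text{ for all }i\}
\end{equation}
cover $X$, for suitable $c>0$ and compact $C\subset\Ub_0(\R)$
\cite[\S\S13, 15]{Bor}.

\subsection{The Satake transform}
Fix a prime $p$. For a group $\mathbf H$ we write $H_\infty=\mathbf H(\R)$,
$H_p=\mathbf H(\Q_p)$ and $H=H_\infty\times H_p$. Put $K_p=\G(\Z_p)$ and
$K=K_\infty\times K_p$. The Haar measure on $G_\infty$ is the one that projects
to the Riemannian measure on $X$, and $K_p$ has mass $1$. Put
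\[
\af=A/(A\cap K)=\af_\infty\times\af_p\cong\R^r\times\Z^r .
\]

Let $\Lb$ be $\G$ or one of the $\Lb_i$. Let $W_L$ be the product of two copies
of its Weyl group, one acting on each factor of $\af$. Let $\Hk(L)$ be the
convolution algebra of smooth, compactly supported, bi-$(K\cap L)$-invariant
functions on $L$, with involution $k^*(g)=\overline{k(g^{-1})}$. If $g$
normalizes a unipotent group $V$, write $\delta_V(g)$ for the factor by which
$n\mapsto gng^{-1}$ scales its Haar measure. The Satake transform is
\[
\Sat_Lk(a)=\delta_{U_0\cap L}(a)^{1/2}\int_{U_0\cap L}k(an)\,dn .
\]
For $k\in\Hk(G)$ and a \emph{unitary} character $\chi=(\chi_\infty,\chi_p)$ of
$\af$, put $\hat k(\chi)=\int_\af\Sat_Gk(a)\chi(a)\,da$. With the usual
normalization of measures, the following hold. For the real place see
\cite[Ch.~IV, \S7]{Hel} and \cite[Ch.~6]{GV}; for the place $p$ see
\cite[Theorem~4.1]{Car} and \cite[Ch.~V]{Mac}.

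\begin{itemize}
\item[(S)] $\Sat_L$ is an isomorphism of $*$-algebras from $\Hk(L)$ onto
$C_c^\infty(\af)^{W_L}$. A family in $\Hk(G)$ is supported in a common compact
set if and only if its image under $\Sat_G$ is.
\item[(P)] There are positive measures $\mu_\infty$ and $\mu_p$ on the unitary
duals of $\af_\infty$ and $\af_p$ such that
$\|k\|_{L^2(G)}^2=\iint|\hat k|^2\,d\mu_p\,d\mu_\infty$ for $k\in\Hk(G)$.
Moreover $\mu_p$ is a probability measure with bounded density with respect to
the Haar probability measure $d\chi_p$.
\end{itemize}
The density of $\mu_p$ is a constant times
$\prod_{\alpha>0}\bigl|\frac{1-\chi_p(\alpha^\vee(p))}
{1-p^{-1}\chi_p(\alpha^\vee(p))}\bigr|^2$.
About $\mu_\infty$ we need to know only that it exists.

\subsection{Radial functions and the heat kernel}
We use the same letter for a point $x\in X$, a representative of it in
$G_\infty$, and the element $(x,1)$ of $G$. A \emph{radial} function is a
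$K_\infty$-invariant function $u$ on $X$, or equivalently a
bi-$K_\infty$-invariant function on $G_\infty$. Its periodization about $x$ is
the function
\[
\theta_xu(y)=\sum_{\gamma\in\Gamma}u(x^{-1}\gamma y)
\]
on $M$. The heat kernel $h_t$ of $X$ is radial, and
$\|h_t\|_{L^2(X)}^2=h_{2t}(o)$. Because $X$ is simply connected and of
nonpositive curvature, we have \cite{DGM}, \cite[Ch.~VI, VIII]{Cha}
\begin{equation}\label{eq:heat}
0<h_t(y)\le(4\pi t)^{-d/2}e^{-\dist(o,y)^2/4t},\qquad
h_t(o)\sim(4\pi t)^{-d/2}\quad(t\to0).
\end{equation}
Finally, Karamata's theorem \cite[\S XIII.5]{Fel} says that if $b_j\ge0$ and
$\sum_jb_je^{-t\lambda_j}\sim(4\pi t)^{-d/2}$ as $t\to0$, then
$\sum_{\lambda_j\le T}b_j\sim c_dT^{d/2}$ as $T\to\infty$.

\section{Kernels with cuspidal periodization}\label{sec:cusp}

In this section $\Gamma=\Gamma(q)$. Choose the prime $p$ so that
$p\equiv1\pmod q$, and put
\[
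\Lambda=\ker\bigl(\G(\Z[1/p])\to\G(\Z/q)\bigr),\qquad
\tau_i=\varpi_i(p)\in\Lambda .
\]
Embedded diagonally, $\Lambda$ is a discrete subgroup of $G$ that meets
$G_\infty\times K_p$ in $\Gamma$. Thus $M$ is an open subset of
$\Lambda\backslash G/K$, and restriction to $M$ does not increase $L^2$-norms.
The element $\tau_i$ is central in $L_i$, and its image in $\af_p$ is
nontrivial. For $k\in\Hk(G)$ and $x\in X$ put
\[
\Theta_xk(g)=\sum_{\gamma\in\Lambda}k(x^{-1}\gamma g).
\]
This is a continuous function of compact support on $\Lambda\backslash G/K$.

The next statement is due to Lindenstrauss and Venkatesh. The argument is their
second proof, rearranged so that a sum telescopes.

\begin{prop}\label{prop:cusp}
Let $k\in\Hk(G)$. Assume that for each $i=1,\dots,r$ there is
$f_i\in C_c^\infty(\af)$ with
\begin{equation}\label{eq:div}
\Sat_Gk(a)=f_i(a)-f_i(\tau_i^{-1}a).
\end{equation}
Then the restriction of $\Theta_xk$ to $M$ is cuspidal for every $x\in X$.
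\end{prop}

\begin{proof}
Any $\gamma_0\in\G(\Z)$ normalizes $\Lambda$ and lies in $K_p$, so
$\Theta_xk(\gamma_0y)=\Theta_{\gamma_0^{-1}x}k(y)$ for $x,y\in X$. It therefore
suffices to treat the standard parabolics $\Pb_i$. Fix $i$ and drop it from the
notation.

Equation \eqref{eq:div} determines $f$, since a $\tau$-periodic function of
compact support is zero. As $W_L$ fixes both $\tau$ and $\Sat_Gk$, it fixes
$f$. By (S), then, $f=\Sat_Lk'$ for some $k'\in\Hk(L)$. Define $k^P\in\Hk(L)$
by
\[
k^P(l)=\delta_U(l)^{1/2}\int_Uk(ln)\,dn .
\]
Since $U_0=(U_0\cap L)U$, we have $\Sat_Lk^P=\Sat_Gk$. The map $\Sat_L$ is
injective and commutes with translation by the central element $\tau$. Hence
$k^P(l)=k'(l)-k'(\tau^{-1}l)$, and $\sum_{j\in\Z}k^P(\tau^jl)=0$ for all
$l\in L$. The product formula gives $\delta_U(\tau)=1$. It follows that
\begin{equation}\label{eq:vanish}
\sum_{j\in\Z}\int_Uk(g\tau^jng')\,dn=0\qquad(g,g'\in G).
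\end{equation}
Indeed, by the Iwasawa decomposition $g\in KlU$ and $g'\in Ul'K$ for some
$l,l'\in L$, and the $j$th term is then
$\delta_U(l')\delta_U(ll')^{-1/2}k^P(\tau^jll')$.

The group $\Lambda_U=\Lambda\cap U$ projects densely to $U_p$, because
$q\Z[1/p]$ is dense in $\Q_p$ and root subgroups generate $U_p$. So
$\Lambda_U\backslash U/\Ub(\Z_p)=(\Gamma\cap U_\infty)\backslash U_\infty$. Up
to a constant factor, the mean of $\Theta_xk$ along the $U_\infty$-orbit of
$y\in X$ is therefore
\[
\int_{\Lambda_U\backslash U}\Theta_xk(ny)\,dn
=\sum_{\gamma\in\Lambda/\Lambda_U}\int_Uk(x^{-1}\gamma ny)\,dn .
\]
Only finitely many terms are nonzero, as $\Lambda_U\backslash U$ is compact.
The group generated by $\tau$ normalizes $\Lambda_U$ and acts freely on
$\Lambda/\Lambda_U$ from the right. By \eqref{eq:vanish}, each of its orbits
contributes zero.
\end{proof}

\section{The Weyl law at a generic point}\label{sec:local}

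Now $\Gamma$ is again an arbitrary congruence subgroup.

\begin{lemma}\label{lem:main}
Let $x$ be generic and let $\eta>0$. There is $\eps>0$ such that every smooth
radial function $u$ supported in $B(o,\eps)$ satisfies
\[
\|\theta_xu-\Pi\theta_xu\|_{L^2(M)}\le\eta\,\|u\|_{L^2(X)} .
\]
\end{lemma}

We first show how the lemma is used, and prove it in \S\ref{subsec:main}.

\subsection{Proof of Theorem \ref{thm:local}}
Given $\eta$, take $\eps$ as in the lemma, and so small that the balls
$B(\gamma x,\eps)$, $\gamma\in\Gamma$, are disjoint. Let $\psi$ be a smooth
radial function with values in $[0,1]$, supported in $B(o,\eps)$ and equal to
$1$ near $o$. Put $u_t=\psi h_t$. By \eqref{eq:heat},
\[
0\le h_t(y)-u_t(y)\le\beta(t)\,e^{-\dist(o,y)^2},\qquad
\text{where }\beta(t)\to0\text{ as }t\to0 .
\]
The orbit $\Gamma x$ is $\eps$-separated, and the volume of balls in $X$ grows
at most exponentially, so $\sum_\gamma e^{-\dist(\gamma x,y)^2}$ is bounded in
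$y$. Since $M$ has finite volume, we get $\|\theta_xh_t-\theta_xu_t\|\to0$.
Likewise $\|h_t-u_t\|\to0$, and so
\[
\|\theta_xu_t\|^2=\|u_t\|^2\sim h_{2t}(o)\sim(8\pi t)^{-d/2}.
\]
By the lemma, $(1-\eta)\|u_t\|\le\|\Pi\theta_xu_t\|\le\|u_t\|$. As $\eta$ is
arbitrary, it follows that $\|\Pi\theta_xh_t\|^2\sim(8\pi t)^{-d/2}$. Unfolding
gives $\langle\varphi_j,\theta_xh_t\rangle=e^{-t\lambda_j}\varphi_j(x)$. Hence
\[
\sum_je^{-2t\lambda_j}|\varphi_j(x)|^2=\|\Pi\theta_xh_t\|^2\sim(8\pi t)^{-d/2},
\]
and Karamata's theorem completes the proof. \qed

\subsection{Proof of the main lemma}\label{subsec:main}
Summation over $\Gamma(q)\backslash\Gamma$ is a bounded map from
$L^2(\Gamma(q)\backslash X)$ to $L^2(M)$. It preserves cuspidality and takes one
periodization of $u$ to the other. So we may assume that $\Gamma=\Gamma(q)$ and
use the notation of \S\ref{sec:cusp}. Assume also that $\|u\|=1$ and
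$\eps\le1$. We identify $u$ with $u\otimes1_{K_p}\in\Hk(G)$. Then $\hat u$
depends only on $\chi_\infty$, and $\Theta_xu$ restricts to $\theta_xu$ on $M$.

\smallskip\noindent\emph{The correction.}
Let $\Sigma\subset\af$ be the union of the $W_G$-orbits of the images of
$\tau_1,\dots,\tau_r$. With $\sigma_m(z)=(z+\dots+z^m)/m$ as in
\eqref{eq:sigma}, put
\[
Q(\chi)=\prod_{b\in\Sigma}\bigl(1-\sigma_m(\chi(b))\bigr).
\]
This function is $W_G$-invariant, and multiplying a Fourier transform by it
amounts to taking a finite linear combination of translates on $\af$. By (S)
there are $v,w\in\Hk(G)$ with
\[
\hat v=(1-Q)\,\hat u,\qquad\hat w=|1-Q|^2\,\hat u .
\]
The transform of $u-v$ is $Q\hat u$, and $1-z$ divides $1-\sigma_m(z)$. Hence
$u-v$ satisfies \eqref{eq:div}, and $\Theta_xu-\Theta_xv$ is cuspidal on $M$ by
Proposition~\ref{prop:cusp}. Therefore, by unfolding,
\begin{equation}\label{eq:unfold}
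\|\theta_xu-\Pi\theta_xu\|^2\le\|\Theta_xv\|^2_{L^2(\Lambda\backslash G)}
=\sum_{\gamma\in\Lambda}\Phi(x^{-1}\gamma x),
\end{equation}
where $\Phi=v*v^*$. Comparing transforms, we see that also $\Phi=w*u^*$.

\smallskip\noindent\emph{The identity term.}
Each $b\in\Sigma$ has a nontrivial component in the lattice $\af_p$. By
orthogonality of characters, $\int|\sigma_m(\chi(b))|^2\,d\chi_p=1/m$ for every
$\chi_\infty$. Since $|\sigma_m|\le1$ on the unit circle, we have
$|1-Q|\le2^{|\Sigma|}\sum_b|\sigma_m(\chi(b))|$. So (P) gives
\[
\Phi(1)=\|v\|^2\le C_0/m,\qquad\|w\|^2\le C_0,
\]
where $C_0$ depends only on $\G$ and $p$. Fix $m$ with $C_0/m\le\eta^2/2$.

\smallskip\noindent\emph{The other terms.}
With $m$ fixed, (S) shows that $\Phi$ is supported in a compact set that does
not depend on $u$ or $\eps$. Thus only a fixed finite set of $\gamma$ can
contribute to \eqref{eq:unfold}. It remains to show, for each $\gamma\ne1$, that
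$\Phi(x^{-1}\gamma x)\to0$ as $\eps\to0$, uniformly in $u$.

Put $g=x^{-1}\gamma x$. As $x$ is generic, $g_\infty o\ne o$. So for any $J$ we
can find $\kappa_1,\dots,\kappa_J\in K_\infty$ such that the points
$\kappa_jg_\infty o$ are distinct. Once $2\eps$ is less than their mutual
distances, the functions $u_j(y)=u((\kappa_jg)^{-1}y)$ on $G$ have disjoint
supports, and so are orthonormal. But
\[
\langle w,u_j\rangle=(w*u^*)(\kappa_jg)=\Phi(g)
\]
for every $j$. Bessel's inequality gives $J|\Phi(g)|^2\le\|w\|^2\le C_0$. Since
$J$ was arbitrary, the lemma follows. \qed

\section{The proof of the Weyl law}\label{sec:global}

\subsection{An integrable majorant}

\begin{lemma}\label{lem:major}
The function $E(x)=\sup_{T\ge1}T^{-d/2}e_T(x)$ is integrable on $M$.
\end{lemma}

\begin{proof}
Note that $e_T(x)$ is the maximum of $|f(x)|^2$ over all $f$ with $\|f\|\le1$
in the span of the $\varphi_j$ with $\lambda_j\le T$. In particular, $e_T$ is at
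most $[\Gamma:\Gamma(q)]$ times its counterpart for $\Gamma(q)$. So we may
assume that $\Gamma=\Gamma(q)$. This group is normal in $\G(\Z)$, and hence $E$
is $\G(\Z)$-invariant.

For $\nu\in\Z_{\ge0}^r$ put $a_\nu=\prod_i\varpi_i(2^{\nu_i})\in A_\infty$. In
\eqref{eq:siegel} the elements $a^{-1}na$ stay in a compact set. So the Siegel
set is covered by the balls $B(a_\nu o,R)$, for some fixed $R$. Fix $\nu$,
choose $i$ with $\nu_i$ maximal, and put $z=a_\nu o$ and $Y=2^{\nu_i}$. Let
$\Omega$ be the image of $B(z,R)$ in $M$. Since
$\sum_\nu2^{-\max_i\nu_i}<\infty$, it suffices to prove that
\begin{equation}\label{eq:goal}
\int_\Omega E\ll1/Y .
\end{equation}
Here and below, constants depend only on $\G$ and $q$.

Conjugation by $a_\nu^{-1}$ contracts every root subgroup of $\Ub_i(\R)$ by a
factor of at least $Y$. It contracts the root subgroup $s\mapsto n(s)$ of
$\alpha_i$ by exactly $Y$. Translate by $a_\nu^{-1}$, and use compactness and
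the fact that $\Ub_0(\R)$ acts freely on $X$. We obtain constants
$R<R_1<R_2$ with the following properties.
\begin{itemize}
\item[(a)] If $x\in B(z,R)$, and $n$ lies in a fixed bounded fundamental domain
for $\Gamma\cap\Ub_i(\R)$ in $\Ub_i(\R)$, then $\dist(nx,x)\ll1/Y$ and
$nx\in B(z,R_1)$.
\item[(b)] If $x\in B(z,R_1)$ and $|s|\le Y$, then
$\dist(n(s)x,x)\asymp|s|/Y$ and $B(n(s)x,1)\subset B(z,R_2)$.
\end{itemize}

Let $\omega$ be the number of $\gamma\in\Gamma$ with
$\dist(\gamma z,z)\le2R_2$. Any point of $X$ is moved into $B(z,R_2)$ by at
most $\omega$ elements of $\Gamma$. Any point of $B(z,R)$ is moved into
$B(z,R+2R_2)$ by at least $\omega$ elements. By unfolding, for every $F\ge0$ on
$M$,
\begin{equation}\label{eq:mult}
\int_{B(z,R_2)}F\le\omega\int_MF,\qquad\text{and}\qquad
\omega\vol(\Omega)\le\vol B(o,R+2R_2).
\end{equation}

Now let $T\ge1$, let $f$ be as at the start of the proof, and put
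\[
\eps=T^{-1/2},\qquad F=\sum_{j=0}^d|(\eps^2\Delta)^jf|^2,\qquad
\text{so that}\quad\int_MF\le d+1 .
\]
Rescale the ball $B(x,\eps)\subset X$ to radius $1$. In normal coordinates the
resulting metrics are uniformly elliptic, with uniformly bounded derivatives.
Interior elliptic regularity and Sobolev's inequality therefore give
\[
|f(x)|^2+\eps^2|\nabla f(x)|^2\ll\eps^{-d}\int_{B(x,\eps)}F .
\]
Let $x\in B(z,R_1)$, and let $s$ run through the multiples of
$q\lceil C_1\eps Y\rceil$ in $[0,Y]$, where $C_1$ is a large constant. There are
$\gg(\eps+1/Y)^{-1}$ such $s$, and each $n(s)$ lies in $\Gamma$. By (b), the
balls $n(s)B(x,\eps)$ are disjoint and contained in $B(z,R_2)$. The integral of
$F$ is the same over each of them, so \eqref{eq:mult} yields
\begin{equation}\label{eq:sob}
|f(x)|^2+\eps^2|\nabla f(x)|^2\ll\omega\,\eps^{-d}(\eps+1/Y)
\qquad(x\in B(z,R_1)).
\end{equation}

We claim that $|f(x)|^2\ll\omega\eps^{-d}/Y$ for $x\in B(z,R)$. If
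$\eps Y\le1$, this is contained in \eqref{eq:sob}. If $\eps Y>1$, we use the
fact that $f$ has mean zero along the $\Ub_i(\R)$-orbit of $x$. By (a), the
convexity of balls, and \eqref{eq:sob},
\[
|f(x)|^2\ll Y^{-2}\sup_{B(z,R_1)}|\nabla f|^2
\ll(\eps Y)^{-2}\,\omega\,\eps^{1-d}\le\omega\,\eps^{-d}/Y .
\]
This proves the claim. Hence $E\ll\omega/Y$ on $\Omega$, and \eqref{eq:goal}
follows from the second inequality in \eqref{eq:mult}.
\end{proof}

\subsection{Deduction of Theorem \ref{thm:main}}
By Theorem~\ref{thm:local}, $T^{-d/2}e_T\to c_d$ almost everywhere on $M$. By
Lemma~\ref{lem:major}, the convergence is dominated. Therefore
\[
T^{-d/2}N(T)=\int_MT^{-d/2}e_T(x)\,dx\longrightarrow c_d\vol(M)=c(M),
\]
which is the assertion of Theorem~\ref{thm:main}. \qed

\end{document}
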